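\documentclass[preprint,sort&compress]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\begin{frontmatter}

\title{Macroscopic ground-state degeneracy and magnetocaloric effect in the fully quantum spin-1/2 $XXZ$ double-tetrahedral chain and its higher-dimensional analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The residual entropy of a spin-$1/2$ antiferromagnet built from corner-sharing trigonal bipyramids is rigorously determined. The lattice may have any coordination number $q\geq2$, and the couplings interpolate between the Ising-Heisenberg and the isotropic Heisenberg model. Under one explicit condition, which reads $J_H>qJ_I$ in the isotropic case, every triangle is proved to be chiral in every ground state at all fields below saturation. For any non-zero transverse coupling the residual entropy per triangle is then $\ln2$ below the saturation field and $\ln3$ at it. The condition is sharp: if it is reversed, the ground state at saturation is only two-fold degenerate. The low-temperature free energy and the magnetocaloric scaling function are obtained with exponentially small errors that are uniform in the system size.
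\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:1}

Frustrated magnets can retain a finite entropy down to zero temperature. When a small change of the magnetic field releases this entropy, they display an enhanced magnetocaloric effect (MCE)~\cite{Zhi03,Der04}. The size of the effect is fixed by the ground-state degeneracy, which is seldom known exactly for an interacting quantum system over the whole field range.

A convenient testing ground is the double-tetrahedral chain, where nodal spins alternate with spin triangles. Its geometry is found in Cu$_3$Mo$_2$O$_9$~\cite{Has08}. The chain is exactly solvable if the nodal spins are of the Ising type~\cite{Ant09}. For this Ising-Heisenberg model, G\'alisov\'a and Kne\v{z}o~\cite{Gal18} found the residual entropy $\ln2$ per cell in two chiral phases, $\ln(3+\sqrt5)$ at the transition between them, and $\ln3$ at the transition to saturation. They related these values to the MCE and proposed an extension to higher dimensions. Planar versions were studied later, again with Ising nodal spins~\cite{Gal19,Gal21}.

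Less is established when the nodal spins are quantum. Mambrini {\it et al.}~\cite{Mam99} and Rojas and Alcaraz~\cite{Roj03} used the conserved total spins of the triangles to split the chain into mixed-spin sectors, one of which is an ordinary spin-$1/2$ chain with free chiralities. They relied on numerical calculations to decide which sector is the lowest. Near saturation, localized magnons~\cite{Sch02} provide exact ground states, whose minimality follows from linear energy bounds~\cite{Schm02}. Maksymenko {\it et al.}~\cite{Mak11} showed that the flat band of the isotropic chain is the lowest one when the coupling within the triangles exceeds twice the other coupling. They obtained the entropy $\ln3$ and a hard-monomer free energy, and checked the completeness of the localized states by exact diagonalization. Krupnitska~\cite{Kru20} extended this high-field description to distorted chains. To our knowledge, no proof of the degeneracy that covers all fields has been given for the quantum model.

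In this Letter we give such a proof for the chain and for its analogues on all regular lattices. We obtain a sharp criterion for the survival of the chiral phases of Ref.~\cite{Gal18} under quantum fluctuations of the nodal spins, with no assumption that these fluctuations are weak. The main difficulty lies at low fields. There, unlike the singlet dimers of diamond-decorated lattices~\cite{Cac23}, the chiral triangles carry a spin and do not cut the lattice into finite pieces. We overcome this by constructing a local operation that turns non-chiral triangles into chiral ones and lowers the energy of every state on which it acts.

Section~\ref{sec:2} defines the model and derives two operator inequalities. Section~\ref{sec:3} applies them to the ground state, the entropy and the MCE. Section~\ref{sec:4} collects the conclusions and open problems.

\section{Model and its exact treatment}
\label{sec:2}

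Consider a finite connected lattice (a simple graph) of $N$ nodal sites, each with $q\geq2$ neighbours. Every nodal site $i$ carries a spin-$1/2$ operator $\hat{\boldsymbol\sigma}_i$. Each of the $N_\triangle=qN/2$ bonds $e=(ij)$ carries a triangle of spin-$1/2$ operators $\hat{\bf S}_{e,l}$, with $l=1,2,3$ taken cyclically. The periodic double-tetrahedral chain is the case $q=2$. With $\hat{\bf L}_e=\sum_l\hat{\bf S}_{e,l}$ and $\hat{\boldsymbol\Sigma}_e=\hat{\boldsymbol\sigma}_i+\hat{\boldsymbol\sigma}_j$, the Hamiltonian is $\hat{\cal H}=\sum_e\hat{\cal H}_e$, where
\begin{align}
\hat{\cal H}_e={}&J_H\sum_{l=1}^3\Big[\Delta\big(\hat S^x_{e,l}\hat S^x_{e,l+1}+\hat S^y_{e,l}\hat S^y_{e,l+1}\big)+\hat S^z_{e,l}\hat S^z_{e,l+1}\Big]\nonumber\\
&+J_I\Big[\lambda\big(\hat L^x_e\hat\Sigma^x_e+\hat L^y_e\hat\Sigma^y_e\big)+\hat L^z_e\hat\Sigma^z_e\Big]-h\hat L^z_e-\frac hq\hat\Sigma^z_e .
\label{eq:H}
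\end{align}
We assume throughout that
\begin{equation}
J_I,J_H,\Delta>0,\qquad h\geq0,\qquad 0\leq\lambda\leq\min(1,\Delta).
\end{equation}
This range includes the model of Ref.~\cite{Gal18} ($\lambda=0$, $q=2$), the uniform $XXZ$ model ($\lambda=\Delta\leq1$) and the Heisenberg model ($\lambda=\Delta=1$).

Two characteristic fields $h_s$ and $h_p$ are defined by
\begin{equation}
h_s=J_I+J_H\Big(1+\frac\Delta2\Big),\qquad
(h_p-J_I)\Big(h_p-\frac{qJ_I}2\Big)=\frac{q\lambda^2J_I^2}2,
\label{eq:fields}
\end{equation}
where $h_p$ is the larger root. It obeys $q/2\leq h_p/J_I\leq1+q/2$, and $h_p=(1+\lambda)J_I$ for the chain. The central condition of this Letter is
\begin{equation}
J_H\Delta\Big(h_s-\frac{3qJ_I}2\Big)>q\lambda^2J_I^2 .
\label{eq:crit}
\end{equation}
For $\lambda=0$ and $q=2$ it becomes $\Delta>4J_I/J_H-2$, which is exactly the region of Ref.~\cite{Gal18} where chiral phases extend up to saturation. It reduces to $J_H>qJ_I$ for the Heisenberg model, and to $J_H>2J_I$ for the uniform $XXZ$ chain. Condition~(\ref{eq:crit}) is assumed unless stated otherwise.

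\subsection{Block Hamiltonians}
\label{subsec:2.1}

In the derivations we put $J_I=1$ and use the abbreviations
\begin{equation}
a=h_s-1,\quad b=\frac{3J_H\Delta}2,\quad y=h-1,\quad u=\frac hq-\frac12,\quad w=\frac{h_s}q-\frac32 .
\end{equation}
Condition~(\ref{eq:crit}) and its consequences then read
\begin{equation}
wb>\tfrac32\lambda^2,\qquad a=qw+\tfrac32q-1\geq2+2w,\qquad 3\lambda<b<3a .
\label{eq:basic}
\end{equation}
The bound $b<3a$ follows from $b=3\Delta a/(2+\Delta)$. If we had $b\leq3\lambda$, then $w>\lambda/2$ and $a>2+\lambda$. Since $\Delta\geq\lambda$, this would give $b\geq3\lambda a/(2+\lambda)>3\lambda$, a contradiction. Note also that $h_s>3q/2>h_p$.

The eight states of a triangle form a spin-$3/2$ quartet and two spin-$1/2$ doublets of opposite chirality. This decomposition is conserved by $\hat{\cal H}$~\cite{Mam99,Roj03}, and $\hat{\cal H}$ acts identically on the two chiralities. On a doublet, $\hat{\bf L}_e$ is a spin-$1/2$ operator $\hat{\boldsymbol\tau}_e$, and the first line of Eq.~(\ref{eq:H}) equals $-J_H(1+2\Delta)/4$. We label the states by the numbers of flipped spins:
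\[
\nu=\tfrac12-\tau^z\ \ \text{(doublet)},\qquad k=\tfrac32-L^z\ \ \text{(quartet)},\qquad n_i=\tfrac12-\sigma_i^z,
\]
and we write $n=n_i+n_j$ for a bond. The quartet states lie above the doublets by $\varepsilon_0=\varepsilon_3=a$ and $\varepsilon_1=\varepsilon_2=b$. After the constant
\[
e_0=-\frac{J_H}4(1+2\Delta)+\frac12-\frac h2-\frac hq
\]
is subtracted, $\hat{\cal H}_e$ reduces in a doublet and in the quartet, respectively, to
\begin{align}
\hat D&=y\nu+(u+\nu)n+\frac\lambda2\big(\hat\tau^-\hat\Sigma^++{\rm h.c.}\big),\label{eq:D}\\
\hat Q&=\varepsilon_k+(k-1)(y+n)+un+\frac\lambda2\big(\hat L^-\hat\Sigma^++{\rm h.c.}\big).\label{eq:Q}
\end{align}
Let $A$ be the set of bonds whose triangles are in the quartet. Then $\hat{\cal H}-N_\triangle e_0$ is the direct sum of the operators
\begin{equation}
\hat{\cal H}_A=\sum_{e\in A}\hat Q_e+\sum_{e\notin A}\hat D_e ,
\label{eq:HA}
\end{equation}
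each taken $2^{N_\triangle-|A|}$ times. Up to a constant, $\hat{\cal H}_\emptyset$ is the unfrustrated spin-$1/2$ $XXZ$ antiferromagnet in the field $h$ on the lattice with one extra spin on every bond.

We will repeatedly need a positivity test for quartet operators of the form
\begin{equation}
\hat X=x_{kn}+\frac\lambda2\Big[\big(\hat L^--r|2\rangle\langle1|\big)\hat\Sigma^++{\rm h.c.}\Big],\qquad 0\leq r\leq1 .
\label{eq:X}
\end{equation}
Here $x_{kn}$ is a diagonal term depending only on $k$ and $n$, and $|k\rangle$ are the quartet states. The operator $\hat X$ conserves $m=k+n$ and the total spin of the nodal pair. In the nodal singlet it is diagonal, with entries $x_{k1}$. In the nodal triplet it consists of tridiagonal blocks of size at most three, one for each $m$. The squared matrix elements for $k=0\leftrightarrow1$, $1\leftrightarrow2$ and $2\leftrightarrow3$ are
\[
\tfrac32\lambda^2,\qquad \kappa^2=\tfrac12(2-r)^2\lambda^2,\qquad \tfrac32\lambda^2 .
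\]
The fully polarized state $|00\rangle$, with $k=n=0$, is an eigenvector with eigenvalue $x_{00}$. Suppose that all other $x_{kn}$ are positive. By taking Schur complements, the blocks $m=1,4,2,3$ are positive definite if, respectively,
\begin{equation}
\begin{gathered}
x_{01}x_{10}>\tfrac32\lambda^2,\qquad x_{22}x_{31}>\tfrac32\lambda^2,\\
x_{11}>\frac{3\lambda^2}{2x_{02}}+\frac{\kappa^2}{x_{20}},\qquad
x_{21}>\frac{3\lambda^2}{2x_{30}}+\frac{\kappa^2}{x_{12}} .
\end{gathered}
\label{eq:test}
\end{equation}
When all four conditions hold, $\hat X$ is positive definite on the orthogonal complement of $|00\rangle$.

\subsection{High-field inequality}
\label{subsec:2.2}

For $h\geq h_p$ the blocks can be bounded one by one, in the manner of Anderson~\cite{And51}. In this range $y,u\geq0$ and $yu\geq\lambda^2/2$. The state $\nu=n=0$, also denoted by $|00\rangle$, is annihilated by $\hat D$. The rest of $\hat D$ consists of the diagonal entries $u$, $y+u+1$, $y+2u+2$ and the matrices
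\[
\begin{pmatrix}u&\lambda/\sqrt2\\ \lambda/\sqrt2&y\end{pmatrix},\qquad
\begin{pmatrix}2u&\lambda/\sqrt2\\ \lambda/\sqrt2&y+u+1\end{pmatrix}.
\]
Hence $\hat D\geq0$ for $h\geq h_p$, and $|00\rangle$ is its only zero mode for $h>h_p$.

The operator $\hat Q$ has the form~(\ref{eq:X}) with $r=0$. For $h_p\leq h\leq h_s$ its diagonal entries obey
\[
x_{0n}=(h_s-h)\Big(1-\frac nq\Big)+nw\geq nw,\qquad x_{1n},x_{2n}\geq b,\qquad x_{3n}\geq a>2w .
\]
The first two conditions~(\ref{eq:test}) follow from $wb>3\lambda^2/2$. The right-hand sides of the other two are at most $3\lambda^2/(4w)+2\lambda^2/b<b/2+2b/9<b$. Thus $\hat Q$ is positive definite on the complement of $|00\rangle$, while $x_{00}=h_s-h$. For $h>h_s$ we use
\[
\hat Q(h)=\hat Q(h_s)+(h-h_s)(k+n/q)-(h-h_s),
\]
together with the fact that $\hat D$ increases with $h$.

Fix $h_0$ with $h_p<h_0<h_s$, and let $\hat P=|00\rangle\langle00|$. By continuity on the interval $[h_0,h_s]$, there is a constant $g>0$, independent of the lattice size, such that for all $h\geq h_0$
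\begin{equation}
\hat D\geq g(1-\hat P),\qquad
\hat Q\geq(h_s-h)\hat P+\big[g+\min(0,h_s-h)\big](1-\hat P).
\label{eq:high}
\end{equation}

\subsection{Low-field inequality}
\label{subsec:2.3}

For $h<h_p$ and $\lambda>0$, the blocks cannot in general be minimized simultaneously. We therefore compare $\hat{\cal H}_A$ with $\hat{\cal H}_\emptyset$ directly. The underlying idea, that a local operation cannot lower the free energy of an equilibrium state, is the familiar principle of local stability~\cite{Sew80}.

We show that for each $0\leq h\leq h_p$ there is a constant $\delta>0$, independent of $A$ and of the lattice size, for which
\begin{equation}
\hat{\cal H}_A\geq\Phi^\dagger(\hat{\cal H}_\emptyset)+\delta|A| .
\label{eq:low}
\end{equation}
Here $\Phi$ is a quantum channel that maps states of the sector $A$ to states of the all-doublet sector, and $\Phi^\dagger$ is its action on observables.

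The channel is a product of single-site operations. On each triangle in $A$ it has the Kraus operators
\[
|{\uparrow}\rangle\langle0|,\qquad |{\uparrow}\rangle\langle1|+|{\downarrow}\rangle\langle2|,\qquad |{\downarrow}\rangle\langle3| ,
\]
which map the quartet to a doublet. On each nodal spin adjacent to $A$ it is the amplitude damping~\cite{Nie00} with the Kraus operators
\[
|{\uparrow}\rangle\langle{\uparrow}|+r|{\downarrow}\rangle\langle{\downarrow}|,\qquad \sqrt{1-r^2}\,|{\uparrow}\rangle\langle{\downarrow}| ,
\]
where $r$ will be chosen below. All other spins are left untouched. On the affected sites, $\Phi^\dagger$ acts as
\[
\nu\mapsto|2\rangle\langle2|+|3\rangle\langle3|,\qquad \hat\tau^-\mapsto|2\rangle\langle1|,\qquad n_i\mapsto r^2n_i,\qquad \hat\sigma_i^\pm\mapsto r\hat\sigma_i^\pm .
\]

A bond $e\in A$ contributes $\hat Q_e-\Phi^\dagger(\hat D_e)$ to the difference $\hat{\cal H}_A-\Phi^\dagger(\hat{\cal H}_\emptyset)$. A bond $e\notin A$ contributes
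\begin{equation}
\hat\ell=(1-r^2)(u+\nu)n_i+\frac{(1-r)\lambda}2\big(\hat\tau^-\hat\sigma_i^++{\rm h.c.}\big)
\end{equation}
for each of its damped end points $i$. We will use either $r=1$, so that $\hat\ell=0$ and we set $c=0$, or $q=2$ and a constant $c>0$ such that
\begin{equation}
\hat\ell\geq-c(1-n_i).
\label{eq:ell}
\end{equation}
For $q=2$, a damped site that belongs to a bond outside $A$ belongs to exactly one bond in $A$. The term $-c(1-n_i)$ can be assigned to that bond. In both cases we obtain
\begin{equation}
\hat{\cal H}_A-\Phi^\dagger(\hat{\cal H}_\emptyset)\geq\sum_{e\in A}\hat X_e,\qquad \hat X=\hat Q-\Phi^\dagger(\hat D)-c(2-n).
\end{equation}
The operator $\hat X$ has the form~(\ref{eq:X}), with
\begin{equation}
\begin{aligned}
x_{0n}&=a-y-n+(1-r^2)un-c(2-n),\\
x_{1n}&=b+(1-r^2)un-c(2-n),\\
x_{2n}&=b+(1-r^2)(1+u)n-c(2-n),\\
x_{3n}&=a+y+(2-r^2)n+(1-r^2)un-c(2-n).
\end{aligned}
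\label{eq:x}
\end{equation}
It remains to choose $r$ and $c$ so that $\hat X$ is positive definite. Its lowest eigenvalue then serves as $\delta$. Two cases cover the whole interval $0\leq h\leq h_p$.

\paragraph{Case 1: $q\geq3$, or $q=2$ and $y\leq w/2$}
We take $r=1$ and $c=0$. For $q\geq3$, the bound $y\leq q/2$ gives $a-y-2\geq qw+q-3\geq3w$. For $q=2$ we have $a-y-2=2w-y\geq3w/2$. Since $y\geq-1$, in both situations
\[
x_{0n},\,x_{3n}\geq a-y-2\geq\tfrac32w,\qquad x_{1n}=x_{2n}=b,\qquad \kappa^2=\tfrac12\lambda^2 .
\]
The first two conditions~(\ref{eq:test}) follow from Eq.~(\ref{eq:basic}). The right-hand sides of the other two are at most $\lambda^2/w+\lambda^2/(2b)<2b/3+b/18<b$.

\paragraph{Case 2: $q=2$ and $w/2<y\leq\lambda$}
Now $u=y/2$ and $a=2+2w$, and we take
\begin{equation}
r^2=\frac w{2y},\qquad c=\frac b{12}.
\end{equation}
The only non-diagonal block of $\hat\ell+c(1-n_i)$ has the diagonal entries $c$ and $(1-r^2)u$ and the off-diagonal entry $(1-r)\lambda/2$. The remaining diagonal entries are positive. Since $u=w/(4r^2)$, inequality~(\ref{eq:ell}) is equivalent to
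\[
c\geq\frac{\lambda^2}w\,r(1-r)\,\frac r{1+r}.
\]
This holds because the right-hand side is at most $\lambda^2/(8w)<b/12$.

Next, $b<3a$ gives $c<(1+w)/2$. Together with $y\leq1$, this yields $1-y/2-c>-w/2$. Equation~(\ref{eq:x}) therefore implies
\begin{gather*}
x_{0n}=2w-\frac{nw}4+(2-n)\Big(1-\frac y2-c\Big)\geq\Big(1+\frac n4\Big)w,\\
x_{1n},\,x_{2n}\geq\frac{10+n}{12}\,b,\qquad x_{3n}\geq a-2c>1+w>\tfrac32w ,
\end{gather*}
where the last step uses $w<2y\leq2$.

To bound $\kappa$, put $z=\lambda/b<1/3$. Then $r\geq r^2\geq w/(2\lambda)>3z/4$, and so
\[
(2-r)\lambda<bz\Big(2-\frac{3z}4\Big)<\frac{7b}{12},\qquad \kappa^2<\frac{49b^2}{288}<\frac{5b^2}{24}.
\]
The first two conditions~(\ref{eq:test}) hold because $x_{01}x_{10}\geq25wb/24$ and $x_{22}x_{31}\geq3wb/2$. The right-hand sides of the other two are at most
\[
\frac{\lambda^2}w+\frac{6\kappa^2}{5b}<\frac{2b}3+\frac b4=\frac{11b}{12}\leq\min(x_{11},x_{21}).
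\]

In both cases $x_{00}>0$ as well. Thus $\hat X$ is positive definite, and inequality~(\ref{eq:low}) is proved.

\section{Results and discussion}
\label{sec:3}

We now turn the inequalities~(\ref{eq:high}) and~(\ref{eq:low}) into statements about the full model. As in Ref.~\cite{Gal18}, the residual entropy is defined through the ground-state degeneracy ${\cal W}$. Per triangle and in units of $k_{\rm B}$, it is $\lim_{N\to\infty}N_\triangle^{-1}\ln{\cal W}$.

\subsection{Ground-state spin arrangement and degeneracy}
\label{subsec:3.1}

Under condition~(\ref{eq:crit}), the ground states on every lattice considered here are the following:
\begin{itemize}
\item[(i)] For $0\leq h\leq h_p$, all triangles are in chiral doublets. The ground-state space is the tensor product of the ground-state space of $\hat{\cal H}_\emptyset$ with $N_\triangle$ free chiralities. For $\lambda>0$,
\begin{equation}
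2^{N_\triangle}\leq{\cal W}\leq(N+N_\triangle+1)\,2^{N_\triangle}.
\label{eq:W}
\end{equation}
\item[(ii)] For $h_p<h<h_s$, all nodal spins point up and each triangle is in one of the two states
\begin{equation}
\frac1{\sqrt3}\Big(|{\uparrow\uparrow\downarrow}\rangle+{\rm e}^{\pm2\pi{\rm i}/3}|{\uparrow\downarrow\uparrow}\rangle+{\rm e}^{\mp2\pi{\rm i}/3}|{\downarrow\uparrow\uparrow}\rangle\Big).
\label{eq:chiral}
\end{equation}
Hence ${\cal W}=2^{N_\triangle}$, and the magnetization has a plateau at the fraction $(q+2)/(3q+2)$ of saturation.
\item[(iii)] For $h=h_s$, all nodal spins point up and each triangle is either in a state~(\ref{eq:chiral}) or in $|{\uparrow\uparrow\uparrow}\rangle$. Hence ${\cal W}=3^{N_\triangle}$.
\item[(iv)] For $h>h_s$, the fully polarized state is the unique ground state.
\end{itemize}

To prove (i), note that $\Phi^\dagger$ preserves positivity and the identity. Thus $\Phi^\dagger(\hat{\cal H}_\emptyset)$ is bounded below by the lowest eigenvalue of $\hat{\cal H}_\emptyset$. By Eq.~(\ref{eq:low}), the sector $A$ lies at least $\delta|A|$ higher, so only $A=\emptyset$ contains ground states.

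For $\lambda>0$ we then apply the standard argument of Lieb and Mattis~\cite{Lie62}. A rotation of all nodal spins by $\pi$ about the $z$ axis makes the off-diagonal elements of $\hat{\cal H}_\emptyset$ non-positive, and the matrix is irreducible at fixed total magnetization. By the Perron--Frobenius theorem, each of the $N+N_\triangle+1$ magnetization sectors has a unique lowest state. This gives Eq.~(\ref{eq:W}).

Statements (ii)--(iv) follow from Eq.~(\ref{eq:high}), since $h_0$ can be taken arbitrarily close to $h_p$. The listed product states minimize all blocks simultaneously, and every state orthogonal to them has a higher energy.

For the chain, $\hat{\cal H}_\emptyset$ is the $XXZ$ ring of $2N$ spins. Statement (i) thus shows that its Bethe-ansatz solution~\cite{Tak99} gives the exact ground-state energy and magnetization curve of the frustrated chain up to the plateau. For instance, the Heisenberg chain with $J_H>2J_I$ has the zero-field energy $-3J_H/4+(1/2-2\ln2)J_I$ per cell as $N\to\infty$. For the Heisenberg model on any lattice, the Lieb--Mattis theorem~\cite{Lie62} assigns the total spin $(N_\triangle-N)/2$ to the zero-field ground state of $\hat{\cal H}_\emptyset$. Consequently,
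\[
{\cal W}=(N_\triangle-N+1)\,2^{N_\triangle}\qquad\text{for } h=0,\ J_H>qJ_I .
\]

The highest degeneracy of Ref.~\cite{Gal18} is recovered for $\lambda=0$, $q=2$ and $h=J_I$, where $\hat D=\nu n$. The ground states of $\hat{\cal H}_\emptyset$ are then the configurations of a ring of $2N$ spins without two adjacent down spins. Their number grows as $[(1+\sqrt5)/2]^{2N}$, so that ${\cal W}\simeq(3+\sqrt5)^N$. Equation~(\ref{eq:W}) shows that any $\lambda>0$ removes this additional entropy.

We next show that condition~(\ref{eq:crit}) is sharp:
\begin{itemize}
\item[(v)] Let $\lambda>0$ and let inequality~(\ref{eq:crit}) be strictly reversed. Then saturation occurs at the field $h_c>h_s$ given by the larger root of
\begin{equation}
\Big(h_c-\frac{3qJ_I}2\Big)\Big(h_c-h_s+\frac{3J_H\Delta}2\Big)=\frac{3q\lambda^2J_I^2}2 .
\label{eq:hc}
\end{equation}
At this field no ground state contains a chiral triangle, and ${\cal W}=2$.
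\end{itemize}

For the proof we measure energies from the fully polarized state. Put $\hat Q'=\hat Q+h-h_s$ and $b'=b+h-h_s$. The diagonal entries of $\hat Q'$ are
\begin{gather*}
x_{0n}=n(u-1),\qquad x_{1n}=b'+un,\\
x_{2n}=b'+y+(1+u)n,\qquad x_{3n}=3y+(2+u)n .
\end{gather*}
The triplet block $m=1$ has the determinant $wb-3\lambda^2/2<0$ at $h=h_s$, and both of its diagonal entries grow linearly with $h$. Its lowest eigenvalue therefore vanishes at a unique field $h_c>h_s$. There $u>1$, $b'>0$ and $(u-1)b'=3\lambda^2/2$, which is Eq.~(\ref{eq:hc}). Moreover, $u>1$ implies $y>2$.

The last three conditions~(\ref{eq:test}) hold at $h_c$. Indeed, $x_{22}x_{31}>54$. The right-hand side of the third condition is less than $b'/2+1<x_{11}$, and that of the fourth is less than $5/4<x_{21}$. Hence $\hat Q'\geq0$, with zero modes only for $m=0$ and $m=1$. In addition $\hat D+h_c-h_s>0$, because $h_c>3q/2>h_p$ and the bound $\hat D\geq0$ did not use condition~(\ref{eq:crit}).

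It follows that the polarized state is a ground state at $h_c$, and that all triangles are in the quartet in every ground state. A second ground state is the one-magnon state with one common amplitude on the nodal sites and another on the triangles, their ratio being fixed by the zero mode with $m=1$. The two states cross at $h_c$, so $h_c$ is the saturation field.

Finally, by the Perron--Frobenius theorem, the lowest state of the all-quartet model at fixed magnetization is unique and has a non-zero amplitude on every configuration. With two or more flipped spins it has a component with $m\geq2$ on some bond, so its energy is positive. This proves ${\cal W}=2$.

The results for the chain are compared with the Ising-Heisenberg values in Table~\ref{tab:1}. The entropy of the chiral phases and the peak at $h_s$ survive the quantum fluctuations. The other two listed contributions, which involve freely flippable nodal spins, do not.

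\begin{table}[t]
\caption{Residual entropy of the double-tetrahedral chain per cell, in units of $k_{\rm B}$. The last column holds for every $q\geq2$ when the entropy is counted per triangle.}
\label{tab:1}
\centering
\begin{tabular}{llcc}
\hline
Condition~(\ref{eq:crit}) & Field & $\lambda=0$ (Ref.~\cite{Gal18}) & $\lambda>0$\\
\hline\hline
satisfied & $0\leq h<h_s$, $h\neq J_I$ & $\ln2$ & $\ln2$\\
satisfied & $h=J_I$ & $\ln(3+\sqrt5)$ & $\ln2$\\
satisfied & $h=h_s$ & $\ln3$ & $\ln3$\\
reversed & saturation field & $\ln2$ & $0$\\
\hline
\end{tabular}
\end{table}

\subsection{Free energy and entropy}
\label{subsec:3.2}

The same inequalities control the Gibbs free energy ${\cal G}$ at non-zero temperature. We again assume condition~(\ref{eq:crit}). Let $\beta=1/(k_{\rm B}T)$, $Z_A={\rm Tr}\,{\rm e}^{-\beta\hat{\cal H}_A}$ and $\xi=\beta(h-h_s)$, and define the reference free energies
\begin{align}
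{\cal G}_0&=N_\triangle\big(e_0-\beta^{-1}\ln2\big)-\beta^{-1}\ln Z_\emptyset,\\
{\cal G}_1&=N_\triangle\big[e_0-\beta^{-1}\ln(2+{\rm e}^{\xi})\big].
\end{align}
The first describes the unfrustrated $XXZ$ model together with free chiralities. The second is the hard-monomer expression introduced for the Heisenberg chain in Ref.~\cite{Mak11}. For every lattice size,
\begin{align}
0&\leq\beta({\cal G}_0-{\cal G})\leq6N_\triangle{\rm e}^{-\beta\delta}&&(0\leq h\leq h_p),\label{eq:G0}\\
0&\leq\beta({\cal G}_1-{\cal G})\leq7N_\triangle{\rm e}^{-\beta g}&&(h\geq h_0,\ \beta g\geq\ln4).\label{eq:G1}
\end{align}
The lower bounds are immediate, because each reference partition function is a sum over a subset of the exact eigenstates.

To obtain the upper bound~(\ref{eq:G0}), let $\rho$ be the Gibbs state of $\hat{\cal H}_A$. The channel $\Phi$ has at most $12^{|A|}$ Kraus operators, since it acts on $|A|$ triangles and on at most $2|A|$ nodal spins. It can thus be realized by an isometry followed by a trace over an auxiliary space of that dimension. By subadditivity~\cite{Nie00}, the von Neumann entropy of $\Phi(\rho)$ is smaller than that of $\rho$ by at most $|A|\ln12$. Using $\Phi(\rho)$ as a trial state in the Gibbs variational principle for $\hat{\cal H}_\emptyset$, we find from Eq.~(\ref{eq:low})
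\[
-\ln Z_\emptyset\leq-\ln Z_A-\beta\delta|A|+|A|\ln12 .
\]
Summation over all sectors gives
\[
\sum_A2^{N_\triangle-|A|}Z_A\leq2^{N_\triangle}Z_\emptyset\big(1+6{\rm e}^{-\beta\delta}\big)^{N_\triangle},
\]
which proves Eq.~(\ref{eq:G0}).

For the upper bound~(\ref{eq:G1}), we replace each block by its lower bound~(\ref{eq:high}). This can only increase the partition function, and the resulting Hamiltonian is diagonal. Put $\epsilon={\rm e}^{-\beta g}\leq1/4$ and fix the nodal spins. The sum over the eight states of a triangle is at most
\begin{align*}
2+{\rm e}^\xi+\epsilon\big[2+3\max(1,{\rm e}^\xi)\big]&\leq(2+{\rm e}^\xi)(1+3\epsilon)&&\text{if } n=0,\\
4\epsilon\big[1+\max(1,{\rm e}^\xi)\big]&\leq(2+{\rm e}^\xi)\,4\epsilon&&\text{if } n>0 .
\end{align*}
A set of $d$ flipped nodal spins touches at least $qd/2\geq d$ bonds. Summing over the nodal configurations, we obtain
\[
{\rm e}^{-\beta({\cal G}-N_\triangle e_0)}\leq(2+{\rm e}^\xi)^{N_\triangle}(1+3\epsilon)^{N_\triangle}(1+4\epsilon)^N .
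\]
Equation~(\ref{eq:G1}) follows because $N\leq N_\triangle$.

These estimates carry over to the entropy ${\cal S}=-\partial{\cal G}/\partial T$, because all three free energies are concave in $T$. Let ${\cal S}_\alpha=-\partial{\cal G}_\alpha/\partial T$ for $\alpha=0,1$, and suppose that $0\leq{\cal G}_\alpha-{\cal G}\leq\eta$ on the interval $[T-t,T+t]$. Comparison of difference quotients yields
\begin{equation}
{\cal S}_\alpha(T-t)-\frac\eta t\leq{\cal S}(T)\leq{\cal S}_\alpha(T+t)+\frac\eta t .
\label{eq:Sbound}
\end{equation}

At low fields we choose $t=T{\rm e}^{-\beta\delta/4}$, which gives $\eta/t=N_\triangle k_{\rm B}\,O({\rm e}^{-\beta\delta/4})$. The entropy is thus $N_\triangle k_{\rm B}\ln2$ plus the entropy of the unfrustrated model, up to an exponentially small error and an exponentially small shift of the temperature. For the chain, the low-field magnetocaloric problem is thereby reduced to that of the $XXZ$ chain, whose exact treatment is given in Ref.~\cite{Tri10}.

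At high fields we choose $t=T{\rm e}^{-\beta g/4}$ and obtain
\begin{equation}
\frac{\cal S}{N_\triangle k_{\rm B}}=s(\xi)+O\big({\rm e}^{-\beta g/4}\big),\qquad
s(\xi)=\ln(2+{\rm e}^\xi)-\frac{\xi{\rm e}^\xi}{2+{\rm e}^\xi}.
\label{eq:s}
\end{equation}
Here we have used that $\xi s'(\xi)=-2\xi^2{\rm e}^\xi/(2+{\rm e}^\xi)^2$ is bounded. The error in Eq.~(\ref{eq:s}) is uniform in the lattice size and in $h\geq h_0$. In this field range the limits $T\to0$ and $N\to\infty$ can therefore be taken in either order.

\subsection{Enhanced MCE}
\label{subsec:3.3}

Consider first the isothermal entropy change $\Delta{\cal S}_{iso}={\cal S}(h)-{\cal S}(0)$ for $\lambda>0$. Taking $T\to0$ and then $N\to\infty$, statements (i)--(iv) give
\begin{equation}
-\frac{\Delta{\cal S}_{iso}}{N_\triangle k_{\rm B}}\to
\begin{cases}
0,&0\leq h<h_s,\\
-\ln(3/2),&h=h_s,\\
\ln2,&h>h_s .
\end{cases}
\end{equation}
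The conventional MCE of magnitude $\ln2$ found in Ref.~\cite{Gal18} thus persists undiminished in the quantum model, in any dimension. So does the inverse MCE at $h_s$. In contrast, the deeper minimum of the Ising-Heisenberg chain at $h=J_I$ is absent from the zero-temperature limit for every $\lambda>0$.

The adiabatic response near saturation follows from Eq.~(\ref{eq:s}). The function $s(\xi)$ rises from $\ln2$ to $\ln3$ on $\xi<0$ and falls from $\ln3$ to zero on $\xi>0$. For a fixed entropy per triangle $0<s_*<\ln3$, the equation $s(\xi)=s_*$ has one positive root $\xi_+$. If $s_*>\ln2$, it also has one negative root $\xi_-$. The corresponding isentropes reach zero temperature at $h_s$ according to
\begin{equation}
k_{\rm B}T=\frac{h-h_s}{\xi_\pm}\,\big[1+o(1)\big],\qquad h\to h_s^{\pm}.
\end{equation}
Hence the system can be cooled to arbitrarily low temperatures by demagnetization for $0<s_*<\ln3$, and also by magnetization from the plateau for $\ln2<s_*<\ln3$. On these limiting straight lines the magnetic Gr\"uneisen parameter $T^{-1}(\partial T/\partial h)_{\cal S}$ equals $1/(h-h_s)$. The slopes $\xi_\pm$ do not depend on $\lambda$, $\Delta$ or the lattice.

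\section{Summary and future outlooks}
\label{sec:4}

We have determined the ground-state degeneracy of the quantum spin-$1/2$ double-tetrahedral chain, and of its analogues on all regular lattices, in the whole field range under condition~(\ref{eq:crit}). Below saturation every triangle is chiral, and the spin degrees of freedom are those of an unfrustrated $XXZ$ model. For any non-zero transverse coupling, the residual entropy per triangle is $\ln2$ below the saturation field and $\ln3$ at it. The Ising-Heisenberg values of Ref.~\cite{Gal18} in this region are recovered at $\lambda=0$. Reversing the condition destroys the macroscopic degeneracy at saturation.

We have also bounded the free energy at all fields with exponentially small errors. In particular, the hard-monomer description of Ref.~\cite{Mak11} is asymptotically exact at low temperatures, uniformly in the system size, and it extends to anisotropic couplings and to every dimension.

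Our analysis does not cover the case of equality in Eq.~(\ref{eq:crit}), nor the phase diagram below $h_c$ when the inequality is reversed. In the latter region, sectors containing both doublets and quartets may become the lowest~\cite{Roj03}. Since the comparison~(\ref{eq:low}) needs no knowledge of the ground state, it may be useful there, as well as for lattices decorated by larger clusters.

\end{document}
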